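\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Gr}{Gr}
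\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Ulrich bundles on Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Ulrich bundles on the spinor tenfold, on the Lagrangian Grassmannian $\mathrm{LG}(3,6)$ and on the adjoint variety of $G_2$. On the last variety, we show that the ranks of Ulrich bundles are exactly the positive multiples of $12$. It follows that the existence question of Eisenbud and Schreyer has a positive answer for every smooth Fano variety of Picard number one and coindex three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ulrich bundles and Fano varieties}
Let $X$ be a smooth projective variety of dimension $n$, with an ample and globally generated line bundle $\oh_X(1)$. A non-zero vector bundle $E$ on $X$ is \emph{Ulrich} if
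\[H^*(X,E(-i))=0\qquad\text{for }1\leq i\leq n.\]
Such a bundle gives a determinantal formula for a power of the Chow form of $X$. With this application in mind, Eisenbud and Schreyer asked in \cite{ESW03} whether every embedded projective variety carries an Ulrich sheaf, and what the smallest possible rank is. We refer to \cite{Bea18} for a survey.

We study these questions for \emph{Mukai varieties}. By this we mean smooth Fano varieties $X$ of dimension $n\geq 3$ such that $\Pic(X)$ is generated by $\oh_X(1)$ and $\omega_X\cong\oh_X(2-n)$. The degree of $X$ is $2g-2$, where the genus $g$ satisfies $2\leq g\leq 10$ or $g=12$. They were classified by Mukai \cite{Muk89}; see also \cite{Mel99,BKM25}. Their surface sections are K3 surfaces, which carry Ulrich bundles by Faenzi \cite{Fae19}. For $n=3$ and $\oh_X(1)$ very ample, Ulrich bundles of rank two were constructed by Ciliberto, Flamini and Knutsen \cite{CFK24}. This covers $g=12$, which only occurs for threefolds. In higher dimension, the cases fall into two groups.

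\subsubsection{Complete intersections and Grassmannians}
If $g\leq 6$ or $g=8$, then $X$ is obtained from a projective space or a Grassmannian by taking complete intersections and double covers. Here existence follows from the theorem of Herzog, Ulrich and Backelin \cite{HUB91} and from the following known bundles.

\begin{example}[{\cite{ESW03,CM15}}]\label{ex_gr}
Let $\cU$ be the tautological subbundle on $\Gr(2,m)$. By Bott's theorem, $\Sym^{m-3}\cU^{\vee}$ is Ulrich for the Pl\"ucker polarization.
\end{example}

\subsubsection{The three remaining homogeneous varieties}
If $g=7,9$ or $10$, then $X$ is a linear section of
\[\Sigma_7=\mathrm{OG}_+(5,10)\subset\PP^{15},\qquad \Sigma_9=\mathrm{LG}(3,6)\subset\PP^{13},\qquad \Sigma_{10}=G_2/P\subset\PP^{13},\]
respectively. These varieties have dimensions $10$, $6$ and $5$. Example~\ref{ex_gr} has no direct analogue on them: by Fonarev \cite{Fon16} and Lee--Park \cite{LP21}, none of the three carries an irreducible homogeneous Ulrich bundle. We do not know of an earlier construction of Ulrich bundles on them. They are the missing cases of the following instance of the question of Eisenbud and Schreyer.

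\begin{question}\label{main_question}
Does every Mukai variety carry an Ulrich bundle for the ample generator of its Picard group?
\end{question}

\subsection{Main results}
In genus $7$ and $9$, homogeneous Ulrich bundles exist as soon as we allow two irreducible factors.

\begin{theorem}\label{main_1}
\leavevmode
\begin{enumerate}
\item The Lagrangian Grassmannian $\Sigma_9$ carries a homogeneous Ulrich bundle of rank $32$.
\item The spinor tenfold $\Sigma_7$ carries a homogeneous Ulrich bundle of rank $120$.
\end{enumerate}
\end{theorem}

Genus $10$ needs a different construction, and there we also determine all possible ranks. Let $\cU$ and $\cQ$ be the tautological bundles of ranks $2$ and $5$ on $\Sigma_{10}\subset\Gr(2,7)$.

\begin{theorem}\label{main_2}
\leavevmode
\begin{enumerate}
\item The variety $\Sigma_{10}$ carries an Ulrich bundle of rank $12$, which is the cohomology of a monad
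\[\cQ(1)^{\oplus 7}\longrightarrow\cU^{\vee}(1)^{\oplus 41}\longrightarrow\cQ^{\vee}(2)^{\oplus 7}.\]
\item There is an Ulrich bundle of rank $r>0$ on $\Sigma_{10}$ if and only if $12$ divides $r$.
\end{enumerate}
\end{theorem}

We first build a larger $G_2$-equivariant complex from octonion multiplication. The monad is a subquotient of it, depending on two parameters $s$ and $t$ which must satisfy
\[3s^2t^2+25s^2+25t^2-20st+375=0.\]
The equivariant choice $s=t=0$ does not satisfy this equation. However, each of the required cohomology vanishings is an open condition on only one of the two parameters. So they can all be checked at the equivariant value.

\begin{corollary}\label{main_3}
Question~\ref{main_question} has a positive answer.
\end{corollary}

\begin{remark}
We do not claim that the ranks in Theorem~\ref{main_1} are minimal, or that $12$ remains minimal on linear sections of $\Sigma_{10}$. Fano varieties of higher Picard number are not treated.
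\end{remark}

\subsection{Notation and conventions}
\begin{itemize}
\item All varieties are defined over $\CC$.
\item An object of the bounded derived category $\D^b(X)$ is called \emph{acyclic} if all its hypercohomology groups vanish. Its cohomology sheaves are written $\cH^j(-)$.
\item If $\Pic(X)$ is generated by $\oh_X(1)$, we regard $c_1$ as an integer. The slope of a sheaf is $c_1$ divided by the rank.
\end{itemize}

\section{Ulrich complexes and homogeneous bundles}
We collect here the standard facts used in the proofs.

\subsection{Ulrich complexes}
Let $X$ be a smooth projective variety of dimension $n$, and let $\oh_X(1)$ be ample and globally generated. The next lemma is the argument of \cite[Proposition 2.1]{ESW03}, applied to complexes.

\begin{lemma}\label{complex}
Let $E\in\D^b(X)$ be such that $E(-i)$ is acyclic for $1\leq i\leq n$. Then every non-zero $\cH^j(E)$ is an Ulrich bundle.
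\end{lemma}

\begin{proof}
Choose a finite morphism $\pi:X\to\PP^n$ with $\pi^*\oh(1)\cong\oh_X(1)$. The complex $\pi_*E$ is right orthogonal to $\oh(1),\dots,\oh(n)$. By Beilinson's theorem, it is a direct sum of shifts of $\oh$. Since $\pi_*$ is exact, each $\pi_*\cH^j(E)$ is a trivial bundle. Thus $\cH^j(E)$ has the required vanishing. It is also maximal Cohen--Macaulay, hence locally free.
\end{proof}

The restriction of an Ulrich bundle to a smooth hyperplane section is Ulrich. On a Mukai variety, every Ulrich bundle has slope $\frac32$, by Riemann--Roch on a curve section.

On a possibly singular projective scheme, a non-zero sheaf is called Ulrich if its direct image under a finite surjective linear projection is trivial. We use the following result only in Section~\ref{sec_cor}.

\begin{theorem}[{\cite{BH89,HUB91}}]\label{hub}
Suppose that $Y\subset\PP^N$ is equidimensional and carries an Ulrich sheaf. Then so does the intersection of $Y$ with a hypersurface containing no component of $Y$.
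\end{theorem}

\subsection{Homogeneous bundles}
Let $G$ be a simply connected simple group, $\alpha$ a simple root, $\omega$ the corresponding fundamental weight and $\rho$ the half sum of the positive roots. Let $P$ be the maximal parabolic subgroup attached to $\alpha$ which contains the negative Borel subgroup. We write $L$ for its Levi factor and $\fu$ for the nilradical of its Lie algebra.

For an $L$-dominant weight $\lambda$, let $M_\lambda$ be the irreducible $L$-module of highest weight $\lambda$, and let $E_\lambda$ be the associated bundle on $G/P$. Then $E_\lambda(1)=E_{\lambda+\omega}$. If $\lambda$ is dominant, $V_\lambda$ denotes the irreducible $G$-module of highest weight $\lambda$.

\begin{theorem}[{\cite{Bot57}}]\label{bott}
If $\lambda+\rho$ is orthogonal to a root, then $E_\lambda$ is acyclic. Otherwise, write $\lambda+\rho=w(\nu+\rho)$ with $\nu$ dominant and $w$ in the Weyl group. Then the only non-zero cohomology group of $E_\lambda$ is $H^{\ell(w)}(E_\lambda)\cong V_\nu$.
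\end{theorem}

\section{Proof of Theorem~\ref{main_1}}
Both parts rest on one lemma, which cancels the cohomology of two irreducible bundles against each other. It is a simple case of the cancellation between adjacent Bott chambers studied by Ottaviani and Rubei \cite{OR06}, and we give a direct proof.

\begin{lemma}\label{cancel}
Assume that $\fu$ is abelian. Let $\nu$ be a dominant weight orthogonal to $\alpha$. Then there is an extension of homogeneous bundles
\[0\to E_{\nu-\alpha}\to F_\nu\to E_\nu\to 0\]
such that $F_\nu$ is acyclic.
\end{lemma}

\begin{proof}
As an $L$-module, $\fu$ is $M_{-\alpha}$. Put $M=M_\nu\oplus M_{\nu-\alpha}$. Let $\fu$ act on the first summand through the Cartan projection $\fu\otimes M_\nu\to M_{\nu-\alpha}$, and on the second by zero. Since $\fu$ is abelian, this makes $M$ a $P$-module, which is generated by $M_\nu$. Let $F_\nu$ be the associated bundle.

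We have $\nu-\alpha+\rho=s_\alpha(\nu+\rho)$. By Theorem~\ref{bott}, the only non-zero cohomology groups of the two factors are
\[H^0(E_\nu)\cong V_\nu,\qquad H^1(E_{\nu-\alpha})\cong V_\nu.\]
The connecting map between them is $G$-equivariant, so it is zero or bijective. Suppose that it is zero. Then the projection $V_\nu\to M_\nu$ lifts to a $P$-equivariant map $V_\nu\to M$. The image contains $M_\nu$, so the lift is surjective. Hence $\nu-\alpha$ is a weight of $V_\nu$. This is impossible, as $\nu$ is orthogonal to $\alpha$.
\end{proof}

Let $n=\dim G/P$. If $E_\nu(-i)$ and $E_{\nu-\alpha}(-i)$ are both acyclic for $1\leq i\leq n-1$, then $F_\nu(1)$ is Ulrich. It remains to find such a weight $\nu$ in each case.

\subsection{$g=9$: The Lagrangian Grassmannian}
Here $G=\mathrm{Sp}_6$ and $n=6$. In the usual coordinates,
\[\alpha=(0,0,2),\qquad\omega=(1,1,1),\qquad\rho=(3,2,1).\]

\begin{proof}[Proof of Theorem~\ref{main_1}(1)]
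If $\lambda+\rho=(a_1,a_2,a_3)$, then $E_\lambda(-i)$ is acyclic whenever $2i=a_j+a_k$ for some $j\leq k$. Take $\nu=(2,1,0)$. Then
\[\nu+\rho=(5,3,1),\qquad \nu-\alpha+\rho=(5,3,-1).\]
The numbers $(a_j+a_k)/2$ are $1,2,3,3,4,5$ for the first weight, and $-1,1,2,3,4,5$ for the second. So $F_\nu(1)$ is Ulrich. By Weyl's dimension formula for $\mathrm{GL}_3$, its rank is $8+24=32$.
\end{proof}

\subsection{$g=7$: The spinor tenfold}
Here $G=\mathrm{Spin}_{10}$ and $n=10$, and
\[\alpha=(0,0,0,1,1),\qquad\omega=\tfrac12(1,1,1,1,1),\qquad\rho=(4,3,2,1,0).\]

\begin{proof}[Proof of Theorem~\ref{main_1}(2)]
If $\lambda+\rho=(a_1,\dots,a_5)$, then $E_\lambda(-i)$ is acyclic whenever $i=a_j+a_k$ for some $j<k$. Take the dominant weight $\nu=(1,1,1,1,-1)$. Then
\[\nu+\rho=(5,4,3,2,-1),\qquad\nu-\alpha+\rho=(5,4,3,1,-2).\]
The sums $a_j+a_k$ are $1,2,3,4,5,6,7,7,8,9$ for the first weight, and $-1,1,2,3,4,5,6,7,8,9$ for the second. So $F_\nu(1)$ is Ulrich. Its rank is $15+105=120$.
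\end{proof}

\section{Proof of Theorem~\ref{main_2}}
Throughout this section, $X=\Sigma_{10}$, so that $\omega_X\cong\oh_X(-3)$.

\subsection{$g=10$: Octonions and the adjoint variety}
Let $\OO=\CC e_0\oplus V$ be the complex octonion algebra, with unit $e_0$ and symmetric form $\langle-,-\rangle$. For $v,w\in V$, we have $vw=-\langle v,w\rangle e_0+v\times w$. We choose an orthonormal basis $e_1,\dots,e_7$ of $V$ in which the three-form $\phi(u,v,w)=\langle u\times v,w\rangle$ is
\[\phi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.\]
Identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by $(u\wedge u')(w)=\langle u,w\rangle u'-\langle u',w\rangle u$. The Lie algebra $\fg$ of $G_2$ is the kernel of the cross product $\Lambda^2V\to V$. For instance,
\[\xi_0=e_2\wedge e_3-e_4\wedge e_5\in\fg.\]
We have the following decompositions into irreducible modules, where subscripts are dimensions:
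\begin{equation}\label{decomp}
\Sym^2V=\CC\oplus V_{27},\qquad\Lambda^2V=V\oplus\fg,\qquad V\otimes\fg=V\oplus V_{27}\oplus V_{64}.
\end{equation}

The variety $X\subset\Gr(2,V)$ parametrizes the planes on which octonion multiplication vanishes. It spans $\PP(\fg)\subset\PP(\Lambda^2V)$. We identify $\cQ^{\vee}$ with $\cU^\perp\subset V\otimes\oh_X$, and $H^0(V\otimes\oh_X(1))$ with $\Hom(\fg,V)$. Under the isomorphism $\cU^\vee\cong\cU(1)$, the section of $\cU^\vee$ defined by $w\in V$ becomes the map $\xi\mapsto\xi w$. By \cite[Section 6.4]{Kuz06}, there is a full exceptional collection
\begin{equation}\label{collection}
\D^b(X)=\langle\oh_X(-1),\cU^\vee(-1),\oh_X,\cU^\vee,\oh_X(1),\cU^\vee(1)\rangle.
\end{equation}

For $v\in V$, let $L_v\in\End(V)$ be the map $w\mapsto v\times w$. For $x=\lambda e_0+v\in\OO$, put $b_x=\lambda\cdot\mathrm{id}+L_v$. Then $b_x(\cU)\subset\cU^\perp$. Hence $b_x^\tp$ and $b_x$ induce maps
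\[\beta_x:\cQ\to\cU^\vee,\qquad\beta'_x:\cU^\vee\cong\cU(1)\to\cU^\perp(1).\]
The composite $\beta'_x\beta_y$ sends the section of $\cQ$ defined by $w\in V$ to the map $\xi\mapsto b_x\xi b_y^\tp w$.

Put $\DD=R\mathcal{H}om(-,\oh_X(1))$. This functor exchanges $\cQ$ and $\cU^\perp(1)$, and fixes $\cU^\vee$. It exchanges $\beta_x$ and $\beta'_x$ up to a sign independent of $x$. By Serre duality,
\begin{equation}\label{serre}
H^j(F(-4))^\vee\cong H^{5-j}(\DD F)\qquad\text{for all }F\in\D^b(X).
\end{equation}

\begin{lemma}\label{cohomology}
\leavevmode
\begin{enumerate}
\item The twists of $\cQ$, $\cU^\vee$ and $\cU^\perp(1)$ by $\oh_X(-i)$ are acyclic for $i=1,2,3$.
\item These three bundles have no higher cohomology. Their spaces of sections are $V$, $V$ and a module $W\cong V\oplus V_{27}$, respectively.
\item The map $m:\OO\otimes V\to W$, $x\otimes w\mapsto\beta'_x(w)$, is surjective. It sends $e_0\otimes V$ onto the summand $V$.
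\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{bott}, the bundles $\cU^\vee$, $\oh_X(1)$ and $\cU^\vee(1)$ have no higher cohomology, and their sections are $V$, $\fg$ and $V_{64}$. By \eqref{collection}, the bundles $\oh_X(-1)$, $\oh_X(-2)$ and $\cU^\vee(-i)\cong\cU(1-i)$ for $i=1,2,3$ are acyclic. Now consider the sequences
\[0\to\cU\to V\otimes\oh_X\to\cQ\to0,\qquad 0\to\cU^\perp\to V\otimes\oh_X\to\cU^\vee\to0.\]
They give (1), except for $\cQ(-3)$, which is Serre dual to $\cU^\perp$. They also give (2), by \eqref{decomp} and because the non-zero equivariant map $V\otimes\fg\to V_{64}$ is surjective.

For (3), note that $m$ is equivariant and $m(x\otimes w)(\xi)=b_x\xi w$. This is non-zero on $e_0\otimes V$. For $v=e_1+\sqrt{-1}\,e_2$, the tensor $v\otimes v$ lies in $V_{27}$, and $m(v\otimes v)(\xi_0)=\sqrt{-1}\,v\times e_3\neq0$.
\end{proof}

Next we find relations among the composites $\beta'_x\beta_y$. Let $\gamma_v\in\End(\OO)$ be left multiplication by $v\in V$. Let $P_0$ and $P_1$ be the projections of $\OO$ onto $\CC e_0$ and $V$, and put
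\[D=-3P_0+P_1.\]
We abbreviate $\gamma_{e_j},L_{e_j},\beta_{e_a},\beta'_{e_a}$ to $\gamma_j,L_j,\beta_a,\beta'_a$. In sums, the indices $i,j$ run from $1$ to $7$, and $a,b$ run from $0$ to $7$.

\begin{lemma}\label{relations}
If $r=D$ or $r=\gamma_v$ for some $v\in V$, then $\sum_{a,b}\langle e_a,re_b\rangle\,\beta'_a\beta_b=0$.
\end{lemma}

\begin{proof}
As $L_v^\tp=-L_v$, the two assertions amount to the identities
\begin{equation}\label{identities}
\sum_jL_j\xi L_j=-3\xi,\qquad\sum_{i,j}\phi(v,e_i,e_j)L_i\xi L_j=-(L_v\xi+\xi L_v)
\end{equation}
for $\xi\in\fg$. Both sides of the first identity are equivariant maps $\fg\to\End(V)$. Both sides of the second are equivariant maps $V\otimes\fg\to\Sym^2V$. By \eqref{decomp}, each of these spaces of equivariant maps has dimension one. So one non-zero evaluation suffices.

The vector $\xi_0L_je_2$ equals $-e_2,-e_5,-e_4$ for $j=1,6,7$, and is zero for the other $j$. Therefore
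\begin{align*}
\sum_jL_j\xi_0L_je_2&=-e_1\times e_2-e_6\times e_5-e_7\times e_4=-3e_3,\\
\sum_{i,j}\phi(e_1,e_i,e_j)L_i\xi_0L_je_2&=-e_6\times e_4+e_7\times e_5=2e_2.
\end{align*}
On the other hand, $\xi_0e_2=e_3$ and $(L_1\xi_0+\xi_0L_1)e_2=-2e_2$. This proves \eqref{identities}.
\end{proof}

\subsection{An equivariant complex}
We equip $\End(\OO)$ with the form $(Z,Z')=\mathrm{tr}(Z^\tp Z')$. For $x,k\in\OO$, let $xk^\tp$ be the map $z\mapsto\langle k,z\rangle x$. We extend endomorphisms of $V$ by zero on $e_0$, and put $p_v=ve_0^\tp$. Set $A=-\frac35P_0-3P_1$, and define an operator on $\End(\OO)$ by
\[T(Z)=-\sum_j\gamma_jZ\gamma_j+DZA.\]
It is $G_2$-equivariant and self-adjoint. Since each $\gamma_j$ is skew-symmetric,
\begin{equation}\label{rankone}
T(xk^\tp)=\sum_j(\gamma_jx)(\gamma_jk)^\tp+(Dx)(Ak)^\tp.
\end{equation}
Put $u=e_1$. For $s\in\CC$, define $x_s=e_0+su$, $y_s=5e_0-su$ and
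\[Z_s=-(75+5s^2)P_0+(25+s^2)P_1+2s^2uu^\tp+5s(p_u+p_u^\tp).\]

\begin{lemma}\label{operator}
\leavevmode
\begin{enumerate}
\item We have $\ker T=\fg\oplus\{\kappa_v: v\in V\}$, where $\kappa_v=15p_v+3p_v^\tp-2L_v$. In particular, $T$ has rank $43$.
\item We have $T(Z_s)=8y_sx_s^\tp$.
\item We have $(TZ_s,Z_t)=-8f(s,t)$, where
\[f(s,t)=3s^2t^2+25s^2+25t^2-20st+375.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Theta(Z)=-\sum_j\gamma_jZ\gamma_j$. The $\gamma_j$ anticommute and have square $-1$. So $\Theta$ multiplies a product of $k$ distinct $\gamma_j$ by $(-1)^k(7-2k)$. The products with $k\leq3$ form a basis of $\End(\OO)$. The span of those with $k=2$ contains $\fg$, and those with $k=3$ span the traceless symmetric matrices. Hence $T$ acts on $\fg$ by $3-3=0$, and on $V_{27}\subset\End(V)$ by $-1-3=-4$.

Directly from the definition, $\Theta(P_0)=P_1$ and $\Theta(p_v)=-p_v^\tp-L_v$. Transposing the latter gives $\Theta(p_v^\tp)=-p_v+L_v$. Moreover, $P_0+P_1$ and $\gamma_v=p_v-p_v^\tp+L_v$ are eigenvectors of $\Theta$ with eigenvalues $7$ and $-5$. We conclude that
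\begin{gather*}
T(P_0)=\tfrac95P_0+P_1,\qquad T(P_1)=7P_0+3P_1,\\
T(p_v)=-\tfrac35p_v-p_v^\tp-L_v,\qquad T(p_v^\tp)=-p_v+9p_v^\tp+L_v,\\
T(L_v)=-6p_v+6p_v^\tp-6L_v.
\end{gather*}
This describes $T$ on all of $\End(\OO)=\CC^{\oplus2}\oplus V^{\oplus3}\oplus\fg\oplus V_{27}$. The $2\times2$ block is invertible. The $3\times3$ block has rank two, and its kernel is spanned by $(15,3,-2)$. This proves (1).

As $uu^\tp-\frac17P_1\in V_{27}$, we have $T(uu^\tp)=-4uu^\tp+P_0+P_1$. Substituting, we get
\[T(Z_s)=40P_0+40sp_u^\tp-8sp_u-8s^2uu^\tp,\]
which is (2). Finally, (3) follows from $(TZ_s,Z_t)=8\langle y_s,Z_tx_s\rangle$ and
\[Z_tx_s=(5st-5t^2-75)e_0+(25s+3st^2+5t)u.\qedhere\]
\end{proof}

Let $K=\End(\OO)/\ker T$, and write $[Z]$ for the class of $Z$ in $K$. We define a sequence in degrees $-1,0,1$,
\[\cA:\qquad\OO\otimes\cQ\xrightarrow{\ d\ }K\otimes\cU^\vee\xrightarrow{\ d'\ }\OO\otimes\cU^\perp(1),\]
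by the formulas
\[d(k\otimes w)=\sum_b[e_bk^\tp]\otimes\beta_b(w),\qquad d'([Z]\otimes w)=\sum_aT(Z)^\tp e_a\otimes\beta'_a(w).\]

\begin{lemma}\label{selfdual}
The sequence $\cA$ is a complex, and $\DD\cA\cong\cA$.
\end{lemma}

\begin{proof}
By \eqref{rankone},
\[T(e_bk^\tp)^\tp e_a=\sum_j\langle e_a,\gamma_je_b\rangle\gamma_jk+\langle e_a,De_b\rangle Ak.\]
So $d'd=0$ by Lemma~\ref{relations}. The symmetric form $(TZ,Z')$ descends to a non-degenerate form on $K$, and $(TZ,e_ak^\tp)=\langle T(Z)^\tp e_a,k\rangle$. Thus $d$ and $d'$ are dual to each other, up to sign.
\end{proof}

\subsection{The monad}
By Lemma~\ref{operator}(2), the class $[Z_t]$ is non-zero for every $t\in\CC$, and $\cA$ has a subcomplex in degrees $0,1$,
\[\cC_t:\qquad[Z_t]\otimes\cU^\vee\xrightarrow{\ 8\beta'_{y_t}\ }x_t\otimes\cU^\perp(1).\]
Applying $\DD$ to the inclusion $\cC_s\subset\cA$, we get a termwise surjection from $\cA$ onto the complex in degrees $-1,0$,
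\[\cB_s:\qquad\cQ\xrightarrow{\ 8\beta_{y_s}\ }\cU^\vee.\]
Its components are the linear forms $\langle x_s,-\rangle$ on $\OO$ and $(TZ_s,-)$ on $K$. The composite $\cC_t\to\cA\to\cB_s$ can only be non-zero in degree $0$. There it equals $-8f(s,t)$, by Lemma~\ref{operator}(3). So for $f(s,t)=0$, we can define
\[F_{s,t}=\ker(\cA/\cC_t\longrightarrow\cB_s).\]
This is a complex of the form
\begin{equation}\label{shape}
\cQ^{\oplus7}\longrightarrow(\cU^\vee)^{\oplus41}\longrightarrow\cU^\perp(1)^{\oplus7},
\end{equation}
and $\DD F_{s,t}\cong F_{t,s}$ by construction.

\begin{proposition}\label{generic}
For all but finitely many $t\in\CC$, both $\cB_t$ and $\cA/\cC_t$ are acyclic.
\end{proposition}

\begin{proof}
By Lemma~\ref{cohomology}(2), we must show that the complexes of global sections are exact. This condition is Zariski open in $t$, so we may take $t=0$. For $\cB_0$, the map on sections is $40\cdot\mathrm{id}_V$. For $\cA/\cC_0$, we identify $\OO/\CC e_0$ with $V$ and obtain
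\begin{equation}\label{sections}
\OO\otimes V\longrightarrow(K/\CC[Z_0])\otimes V\longrightarrow V\otimes W.
\end{equation}
The three dimensions are $56$, $294$ and $238$. As $56+238=294$, it is enough to prove that the first map is injective and the second is surjective.

\textbf{Step 1: injectivity.} Write an element of the kernel as $\sum_ae_a\otimes S(e_a)$, for a linear map $S:\OO\to V$. Contracting its image with $z\in V$ gives the class of the matrix $Y_z$ determined by $\langle e_a,Y_zk\rangle=\langle Sk,b_{e_a}z\rangle$. Explicitly,
\[Y_zk=\langle Sk,z\rangle e_0+z\times Sk.\]
By Lemma~\ref{operator}(1), there are linear maps $\xi:V\to\fg$, $v:V\to V$ and $c:V\to\CC$ such that
\[Y_z=\xi(z)+\kappa_{v(z)}+c(z)Z_0.\]
Recall that $Z_0=-75P_0+25P_1$. For $k\in V$, the two expressions for $\langle k,Y_zk\rangle$ give
\[\phi(z,Sk,k)=25c(z)\langle k,k\rangle.\]
Taking $k=z$ shows that $c=0$. Hence $Sk\times k=0$ for all $k\in V$. It follows that every non-isotropic $k$ is an eigenvector of $S|_V$, so $S|_V$ is a scalar $\lambda$.

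Next, $Y_ze_0=15v(z)$ lies in $V$. Thus $\langle Se_0,z\rangle=0$ for all $z$, which gives $Se_0=0$ and then $v=0$. Now $Y_z=\xi(z)$ maps $V$ into $V$. This means that $\lambda\langle k,z\rangle=0$ for all $k,z\in V$. Therefore $S=0$.

\textbf{Step 2: surjectivity.} Let $\ell$ be a linear form on $V\otimes W$ which vanishes on the image. Put
\[\tau(k,x,w)=\ell(k\otimes m(x\otimes w)),\qquad k,w\in V,\ x\in\OO.\]
For $w\in V$, define $Y'_w\in\End(\OO)$ by $Y'_we_0=0$ and $\langle x,Y'_wk\rangle=\tau(k,x,w)$. The assumption on $\ell$ says that $(Y'_w,TZ)=0$ for all $Z$. Hence $Y'_w\in\ker T$. Since $Y'_we_0=0$, Lemma~\ref{operator}(1) gives $Y'_w\in\fg$.

In particular, $\tau(k,e_0,w)=0$. By Lemma~\ref{cohomology}(3), the form $\ell$ factors through $V\otimes V_{27}$. As $\Lambda^2V$ does not contain $V_{27}$, the restriction of $\tau$ to $V\times V\times V$ is symmetric in its last two arguments. It is skew-symmetric in its first two, because $Y'_w\in\fg$. A trilinear form with both properties is zero. So $\tau=0$, and $\ell=0$ by the surjectivity of $m$.
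\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_2}(1)]
The coefficients of
\[f(s,t)=(3s^2+25)t^2-20st+25(s^2+15)\]
as a polynomial in $t$ have no common zero, and $f$ is symmetric. So neither $s$ nor $t$ is constant on any component of the curve $f=0$. We can therefore choose a point $(s,t)$ of this curve such that both $s$ and $t$ lie outside the finite set of Proposition~\ref{generic}.

Let $F=F_{s,t}$. Then $F$ and $\DD F\cong F_{t,s}$ are acyclic. By \eqref{serre}, so is $F(-4)$. By Lemma~\ref{cohomology}(1), so are $F(-1)$, $F(-2)$ and $F(-3)$. Lemma~\ref{complex} now shows that each $\cH^j(F)(1)$ is either zero or an Ulrich bundle.

It remains to prove that $F$ has cohomology only in degree $0$. The bundle $\cQ$ is an extension of $\cU^\vee$ by the irreducible rank three bundle $\cU^\perp/\cU$, which has slope $0$. This extension does not split, since $\cQ$ is globally generated and $\cU^\perp/\cU$ has no sections. So $\cU^\perp/\cU$ is the only non-zero proper homogeneous subbundle of $\cQ$. The Harder--Narasimhan filtration is homogeneous, hence $\cQ$ is slope semistable, of slope $\frac15$.

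If $\cH^{-1}(F)$ were non-zero, it would be a subsheaf of $\cQ^{\oplus7}$ of slope $\frac32-1=\frac12$. Thus $\cH^{-1}(F)=0$. The same argument applies to $\DD F$. Since all $\cH^j(F)$ are locally free, it gives $\cH^1(F)=0$. By \eqref{shape}, the Ulrich bundle $\cH^0(F)(1)$ has rank $82-35-35=12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_2}(2)]
Direct sums give every positive multiple of $12$. Conversely, let $E$ be Ulrich. In $K_0(X)$, we have $[\cQ]=7[\oh_X]-[\cU^\vee(-1)]$ and $[\cU^\perp(1)]=7[\oh_X(1)]-[\cU^\vee(1)]$. So by \eqref{collection}, there are integers $a,b,c,d_j$ with
\[[E(-1)]=a[\cQ]+b[\cU^\vee]+c[\cU^\perp(1)]+\sum_{j=-1}^1d_j[\oh_X(j)].\]
By Lemma~\ref{cohomology}(1), the equations $\chi(E(-i))=0$ for $i=2,3,4$ give in turn $d_1=0$, $d_{-1}=0$ and $d_0=0$. By Lemma~\ref{cohomology}(2) and \eqref{serre}, the equations for $i=1$ and $i=5$ read
\[7a+7b+34c=0,\qquad 34a+7b+7c=0.\]
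Hence $(a,b,c)=k(-7,41,-7)$ for an integer $k$. The rank of $E$ is $5a+2b+5c=12k$.
\end{proof}

\section{Mukai varieties and Chow forms}\label{sec_cor}

\subsection{Mukai varieties}
We now combine the two theorems with the previously known cases.

\begin{proof}[Proof of Corollary~\ref{main_3}]
We go through the classification in \cite{Muk89,Mel99,BKM25}. As $X$ is smooth, it suffices to find an Ulrich sheaf.

\textbf{Case 1: $7\leq g\leq10$.} The variety $X$ is a smooth, dimensionally transverse linear section of $\Sigma_7$, $\Gr(2,6)$, $\Sigma_9$ or $\Sigma_{10}$. We restrict the bundle given by Theorem~\ref{main_1}, Example~\ref{ex_gr} or Theorem~\ref{main_2}. The Koszul complex shows that the restriction is Ulrich.

\textbf{Case 2: $g\leq6$ and $\oh_X(1)$ is very ample.} The variety $X$ is a complete intersection in a projective space, or in the cone over $\Gr(2,5)$. An Ulrich sheaf on $\Gr(2,5)$ gives one on the cone, by adjoining a variable to its graded module of sections. So Example~\ref{ex_gr} and Theorem~\ref{hub} apply.

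\textbf{Case 3: $\oh_X(1)$ is not very ample.} The variety $X$ is a double cover $y^2=h$ of a projective space or a quadric, where $h$ has degree $2d=6$ or $2d=4$, respectively. Let $X'$ be the hypersurface $z^{2d}=h$ in the cone over the base. It carries an Ulrich sheaf by Theorem~\ref{hub}. Setting $y=z^d$ defines a finite morphism $X'\to X$ which pulls $\oh_X(1)$ back to $\oh_{X'}(1)$. The direct image of the sheaf is Ulrich on $X$.

\textbf{Case 4: $g=12$.} Here $X$ is a threefold, and the result is in \cite{CFK24}.
\end{proof}

\subsection{Chow forms and complete intersections}
By \cite{ESW03}, an Ulrich bundle of rank $r$ on $X\subset\PP^N$ expresses the $r$-th power of the Chow form of $X$ as the determinant of a square matrix of size $r\deg X$, with entries linear in the Pl\"ucker coordinates. The varieties $\Sigma_7$, $\Sigma_9$ and $\Sigma_{10}$ have degrees $12$, $16$ and $18$. Together with Theorem~\ref{hub}, our results give the following.

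\begin{corollary}
\leavevmode
\begin{enumerate}
\item The Chow forms of $\Sigma_7$, $\Sigma_9$ and $\Sigma_{10}$, raised to the powers $120$, $32$ and $12$, are determinants of matrices of linear forms of sizes $1440$, $512$ and $216$, respectively.
\item Every positive-dimensional complete intersection of hypersurfaces in $\Sigma_7$, $\Sigma_9$ or $\Sigma_{10}$ carries an Ulrich sheaf.
\end{enumerate}
\end{corollary}

\end{document}
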